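\documentclass[prl,aps,amsmath,amssymb]{revtex4}
\newcommand{\aver}[1]{\langle #1\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\begin{document}
\title{Laws of momentum diffusion for ballistic atoms in an optical lattice in the regimes of Hamiltonian chaos and order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Momentum diffusion of spontaneously emitting atoms in a rigid near-resonant optical lattice is derived from the stochastic Hamilton--Schr\"odinger equations, with error bounds and without a random-phase assumption. In a scaling limit the equations reduce to a standard map that is restarted at each emission. This yields an explicit chaos parameter and a convergent series for the diffusion coefficient. Closed formulas are obtained for strong chaos and for nearly constant velocity, and they correct the known estimates. When the map has invariant curves, the diffusion is proved to vanish with the decay rate, which rules out the interpolation law proposed earlier.
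\end{abstract}
\maketitle

Cold atoms in a laser standing wave have long served as a laboratory for nonlinear dynamics. Far from resonance the internal state drops out, and chaos has to be produced by modulating the lattice \cite{GSZ,MR}. Near resonance no modulation is needed, because the coupling of the Bloch vector to the center-of-mass motion is itself a source of chaos \cite{PS01,AP07}. The price is spontaneous emission (SE), and one has to ask which traces of the Hamiltonian dynamics survive it.

Argonov and Prants \cite{AP08,AP08b} found such a trace in the momentum diffusion coefficient of ballistic atoms. In the notation introduced below, their estimate is
\begin{equation}
D_p\simeq\frac{\gamma}{12}+\frac{\Delta^2}{8\omega_rp}\left(\frac{1-\Lambda}{\pi\gamma}+\frac{\Lambda}{\omega_rp}\right),
\label{old}
\end{equation}
where $\Lambda$ is the numerically computed fraction of chaotic trajectories. The chaotic term assumes that the Rabi phases at the nodes of the wave are random. The regular term assumes a constant velocity, and the linear combination of the two is a fit. We know of no later improvement for this model. Kinetic theories based on the optical Bloch equations describe velocity-dependent diffusion \cite{AM} and the interference of Landau--Zener transitions at the nodes \cite{Kaz}. They evaluate their coefficients at a given velocity, and so leave out the feedback that causes chaos.

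In this Letter we derive $D_p$ from the equations of motion. We prove and extend the chaotic law, replace the regular law by an exact one, and find a third regime in which Eq.~(\ref{old}) fails for every $\Lambda$.

The model is that of Refs.~\cite{AP08,AP08b}. Between SE events the position $x$, the momentum $p$ and the unit Bloch vector $(u,v,z)$ obey
\begin{equation}
\begin{gathered}
\dot x=\omega_rp,\qquad \dot p=-u\sin x,\qquad \dot u=\Delta v+\tfrac{\gamma}{2}uz,\\
\dot v=-\Delta u+2z\cos x+\tfrac{\gamma}{2}vz,\qquad \dot z=-2v\cos x-\tfrac{\gamma}{2}(u^2+v^2).
\end{gathered}
\label{model}
\end{equation}
Position and momentum are in units of the inverse wave number and the photon momentum. The recoil frequency $\omega_r$, the detuning $\Delta$, the decay rate $\gamma$ and the inverse of the time $\tau$ are in units of the Rabi frequency. SE occurs at the rate $\gamma(1+z)/2$. It resets the Bloch vector to $(0,0,-1)$ and adds to $p$ an independent recoil $\xi$, uniform on $[-1,1]$. The atom starts in the ground state at $x=0$ with momentum $p_0>0$. We define $D_p=\mathrm{Var}\,p(\tau)/2\tau$.

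Our small parameter is the velocity $h=\omega_rp_0$. We write
\begin{equation}
\omega_r=ah^2,\qquad |\Delta|=d\,h^{3/2},\qquad \gamma=2\nu h,\qquad t=h\tau .
\label{scale}
\end{equation}
This scaling keeps the recoil, the dipole force and its back action on the Rabi phase at the same order. The values $\omega_r=10^{-5}$, $\gamma=3.3\cdot10^{-3}$, $|\Delta|=5\cdot10^{-4}$ of Ref.~\cite{AP08}, with $p_0=1000$, give $h=0.01$, $a=0.1$, $d=0.5$, $\nu=0.165$. Chaos will be governed by
\begin{equation}
K=\pi^{3/2}ad=\frac{\pi^{3/2}|\Delta|}{\omega_r^{5/2}\,p_0^{7/2}} .
\label{K}
\end{equation}
We prove four statements.

(A) \emph{For fixed $a,d,\nu>0$ there are numbers $c>0$ and $\cD(a,d,\nu)>0$ such that, for small $h$ and $1\le t\le h^{-c}$,}
\begin{equation}
D_p=h\,[\cD+O(t^{-1/2})].
\label{A}
\end{equation}
\emph{The number $\cD$ is given by the geometrically convergent series (\ref{GK}) below.}

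(B) \emph{For $K\ge10$ and $\nu\le1$, with an absolute constant in the error term,}
\begin{equation}
h\cD=\left(\frac{\gamma}{12}+\frac{2\Delta^2}{\gamma^2+16h^2}\right)\left[1+O(K^{-1/2}\nu^{-3})\right].
\label{B}
\end{equation}

(C) \emph{For fixed $d,\nu>0$ there is $c>0$ such that, for small $h$, all $0<a\le1$ and $1\le t\le\min(h^{-c},a^{-2/5})$,}
\begin{gather}
D_p=\frac{\gamma}{12}+\frac{2\Delta^2\cF}{\gamma^2+16h^2}+h\,O(t^{-1/2}+at^{5/2}),
\label{C}\\
\cF=\frac{1+2\nu^2}{1+\nu^2}\,\frac{\cosh\pi\nu+\sin(4/h)}{\sinh\pi\nu}
-\frac{\nu^2}{1+\nu^2}\,\frac{\cosh\frac{3\pi\nu}{2}-\sin(4/h)}{\sinh\frac{3\pi\nu}{2}} .
\label{F}
\end{gather}

(D) \emph{There is an absolute constant $K_0>0$ such that, for $K\le K_0$ and $\nu\le1$,}
\begin{equation}
h\cD\le C(a)\,\gamma ,
\label{D}
\end{equation}
\emph{where $C(a)$ depends on $a$ only.}

We begin by reducing Eqs.~(\ref{model}) to a process without fast oscillations. Put
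\[
P=p-p_0,\qquad u=hU,\qquad z+iv=-re^{i\theta},\qquad \theta=\psi+(2/h)\sin x,
\]
with $r=(1-h^2U^2)^{1/2}$, and let $\sigma=(1+ahP)^{-1}$. With $x$ as the independent variable and $\Delta>0$, Eqs.~(\ref{model}) become exactly
\begin{equation}
\begin{gathered}
P'=-\sigma U\sin x,\qquad U'=-\sigma r\,(dh^{-1/2}\sin\theta+\nu U\cos\theta),\\
\psi'=-2a\sigma P\cos x+(\sigma/r)(dh^{3/2}U\cos\theta-\nu\sin\theta).
\end{gathered}
\label{exact}
\end{equation}
The SE rate per unit length is $\nu\sigma(1-r\cos\theta)$. An emission sets $U=0$ and $\psi=-(2/h)\sin x$. The nodes are $x_n=\pi/2+\pi n$, with $s_n=\sin x_n=(-1)^n$. We write
\[
k=\sqrt\pi\,d,\qquad q=e^{-\pi\nu},\qquad \alpha_0=2/h-\pi/4 ,
\]
so that $K=\pi ak$. For $\Delta<0$ the only change is to add $\pi$ to $\alpha_0$.

The \emph{limit process} starts from $P=U=\psi=0$ and follows the rules
\begin{equation}
\begin{aligned}
&\text{in flight:}&& P'=-U\sin x,\quad U'=0,\quad \psi'=-2aP\cos x;\\
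&\text{at a node:}&& U\to U-k\sin\theta_n,\quad \theta_n=\psi(x_n)+s_n\alpha_0;\\
&\text{at SE:}&& U\to0,\quad P\to P+\xi,\quad \psi\to\psi-\beta .
\end{aligned}
\label{limit}
\end{equation}
Its SE points form a Poisson process of rate $\nu$. The angles $\beta$ are independent, with density $(1-\cos\beta)/2\pi$. The jumps of $u$ at the nodes were found in Ref.~\cite{AP07}; what is added here is the equation for $\psi$. Note that SE does not erase the phase, since $\aver{e^{i\beta}}=-1/2$. This is the effect behind the width $3\gamma/4$ of the Mollow sidebands \cite{Mollow}.

Marking the limit process by a hat, we claim that
\begin{equation}
\aver{P^j}_{\tau=t/h}=\aver{\hat P^j}_{x=t}+O(h^c),\qquad j=1,2,\quad t\le T\equiv h^{-c}.
\label{moments}
\end{equation}
In the proof, constants depend on $d$, $\nu$ and an upper bound for $a$. The exponent $c\le1/63$ is fixed at the end.

Let $\ell=\ln(1/h)$ and $\mu(x)=\min(1,\sqrt h/|\cos x|)$. If $|f|\le C$ and $|f'|\le M$ with $M\ge1$, then
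\begin{equation}
\frac1{\sqrt h}\int_X^{x}fe^{2i\sin y/h}dy=\sqrt\pi\sum_{X<x_n<x}f(x_n)e^{is_n\alpha_0}
+O\big(\mu(X)+\mu(x)+M(1+x-X)\sqrt h\,\ell\big).
\label{SP}
\end{equation}
To see this, cut the range at the antinodes and write $f=f(x_n)+[f-f(x_n)]$ on each piece. The constant gives the usual stationary-phase term, with end corrections $O(\mu)$. For the bracket, the part $|y-x_n|<\sqrt h$ contributes $O(M\sqrt h)$. One integration by parts bounds the rest by $CM\sqrt h\int dy/|y-x_n|=O(M\sqrt h\,\ell)$.

We first need rough bounds. As long as $x\le3T$, $|U|\le T^2$ and $|P|\le T^4$, Eq.~(\ref{SP}) applies with $M=CT^4$ on a flight that starts with an emission at $X$. It gives $Q\equiv\nu\int_X^x\sigma r\cos\theta\,dy=O(T\sqrt h)$. Applied again to
\begin{equation}
U=-de^{-Q}h^{-1/2}\,\mathrm{Im}\int_X^x\sigma re^{Q+i\psi}e^{2i\sin y/h}dy,
\label{Uint}
\end{equation}
it gives $|U|\le CT$. Hence $|P|\le CT^2+N$, where $N$ is the number of emissions. The SE rate is bounded, so $N\le T^2$ except with probability $O(e^{-T})$. Outside this event the assumed bounds are never reached, $|P|\le CT^2$, and we may take $M=CT^2$. The exceptional event is negligible in Eq.~(\ref{moments}), because $|\dot p|\le1$ between recoils. The same bounds hold for the limit process.

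Now we couple the two processes, one emission at a time. Call a \emph{cell} an interval in the region $|\cos x|\ge h^{1/8}$ on which $(2/h)\sin x$ runs between consecutive multiples of $2\pi$. A cell has length $w\le\pi h^{7/8}$, and $\cos x$ is constant on it up to a relative error $O(h^{3/4})$. Suppose both processes have just emitted in the same cell, the true one at $X$, and have equal $P$ and $\psi$. The initial state is treated in the same way.

Follow both without SE over a length $L=c_0\ell$. By Eqs.~(\ref{SP}) and (\ref{Uint}), the true $U$ equals $-k\sum\sin\theta_n+O(\mu(x)+h^{3/8})$, with $\theta_n$ computed from the true $\psi$. Also $\int\mu\,dx=O(\sqrt h\,\ell^2)$ and $\int(\sigma/r)\sin\theta\,dx=O(T\sqrt h)$. So the true $P$ and $\psi$ satisfy the integrated equations (\ref{limit}) with errors $O(h^{3/8})$. Those equations are globally Lipschitz, and errors grow by at most a constant factor from one node to the next. For small $c_0$ we obtain
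\[
|P-\hat P|+|\psi-\hat\psi|\le Ce^{CL}h^{3/8}\le h^{1/3}.
\]

The next true emission has density $\nu e^{-\nu(x-X)}[1-\cos\theta+O(h^{3/8})]$. In a cell with left end $x_*$, change the variable from $x$ to the new phase $\psi_+=-(2/h)\sin x$. The joint density of the cell and of $\psi_+$ is then
\[
\frac{w}{2\pi}\,\nu e^{-\nu(x_*-X)}\left[1-\cos(\hat\psi(x_*)-\psi_+)+O(h^{1/3})\right].
\]
The same expression holds for the limit process, by the choice of the law of $\beta$. Complete cells cover $[X,X+L]$ except for a length $O(h^{1/8}\ell)$, and a flight longer than $L$ has probability $O(h^{c_0\nu})$. We can therefore make the next cell and the next phase coincide, except with probability $O(h^{c_1})$, where $c_1=\min(1/9,c_0\nu)$. The momenta before the emission differ by $O(h^{1/3})$. The uniform recoils can be coupled to cancel this difference, except with probability $O(h^{1/3})$. This restores the hypothesis.

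Over at most $T^2$ emissions the coupling fails with probability $O(T^2h^{c_1})$. At time $t$ the atom is at $x=t+O(hT^3)$, and an emission within $h^{1/2}$ of that point has probability $O(h^{1/2})$. Outside these events $P=\hat P+O(h^{1/3})$. The first two moments thus differ by $O(T^6h^{c_1})$, and $c=c_1/7$ gives Eq.~(\ref{moments}). From now on we study the limit process and omit the hats.

To find its diffusion coefficient, cut the path at the end of every internode interval that contains an emission. Each resulting \emph{block} starts at a node with $U=0$. It contains $m\ge1$ kicks with probability $(1-q)q^{m-1}$. Its last interval contains $J\ge1$ emissions, at distances $y_1<\dots<y_J<\pi$ from the last kick. These points are independent of $m$, and the data of different blocks are independent.

Let $s$ be the value of $s_n$ at the first node of a block. At its $l$th node put $\phi_l=s\theta_n$ and $I_l=-\pi asU$, with $U$ taken after the kick. Without SE we have $P=P(x_n)+U\cos x$, so $\alpha=\alpha_0-2aP(x_n)$ is the same at all kicks of the block. Integrating $\psi'$ gives $\theta_{n+1}=\theta_n-2s_n\alpha-\pi aU$, that is,
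\begin{equation}
I_l=I_{l-1}+K\sin\phi_l,\qquad \phi_{l+1}=\phi_l+I_l+2(-1)^l\alpha,\qquad I_0=0 .
\label{map}
\end{equation}
This is Chirikov's standard map \cite{Chirikov} with an alternating phase shift. It describes the Hamiltonian motion between emissions, and identifies $K$ as its stochasticity parameter.

In the last interval, $P(x_n+y)=P(x_n)-s_nU\sin[\min(y,y_1)]+\sum_{y_i<y}\xi_i$. Put $S_m=\sum_{l\le m}\sin\phi_l=I_m/K$ and integrate $\psi'$ once more. The momentum increment $\delta$ of the block and the initial data $(\tilde\phi,\tilde\alpha)$ of the next block are
\begin{equation}
\begin{aligned}
\delta&=(-1)^{m-1}kS_m\sin y_1+\textstyle\sum_i\xi_i,\qquad \tilde\alpha=\alpha-2a\delta,\\
\tilde\phi&=(-1)^m[\phi_m+G(y_1)I_m]+2\alpha-2a\textstyle\sum_i\xi_i(1+\cos y_i)+\sum_i\beta_i .
\end{aligned}
\label{block}
\end{equation}
Here $G(y)=[y+(2+\cos y)\sin y]/\pi$ satisfies $y/\pi\le G\le2$, and a sign has been absorbed into the symmetric variables $\beta_i$. Equations (\ref{map}) and (\ref{block}) define a Markov chain $Z=(\phi_1\bmod2\pi,\ \alpha\bmod\pi)$ that does not involve $h$. Let $\Pi$ be its transition operator. Block $j$ leads from $Z_{j-1}$ to $Z_j$ and has increment $\delta_j$.

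Given everything except the $\beta_i$, the phase $\tilde\phi$ has the density
\begin{equation}
\frac{1+A\cos(\tilde\phi-\Theta)}{2\pi},\qquad A=2(-1/2)^J,
\label{dens}
\end{equation}
where $\Theta$ is the expression for $\tilde\phi$ without the $\beta_i$. Since $|A|\le1$, any two such densities have a common part of mass at least $1-2/\pi>1/3$. This gives a \emph{mixing criterion} of Doeblin type. Suppose that after $n$ blocks the law of $\alpha$ is at least $\varepsilon$ times the uniform law, whatever the initial state. Then two copies of the chain can be made to meet with probability $\varepsilon/3$. Hence $\Pi^n$ contracts the oscillation of bounded functions by the factor $1-\varepsilon/3$.

The criterion always holds with $n=1$. Indeed, for any fixed $J>\max(1,\pi/4a)$ the sum $2a\sum\xi_i$ has a continuous density that is positive on an interval longer than $\pi$. So the chain has a unique stationary law and mixes geometrically. Reversing the signs of $\phi$, $\alpha$, $\xi_i$ and $\beta_i$ preserves Eqs.~(\ref{map}) and (\ref{block}) and reverses $\delta$. The bounded function $b(Z)=\aver{\delta_1|Z_0=Z}$ therefore has stationary mean zero, and $g=\sum_{j\ge0}\Pi^jb$ is bounded. We set
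\begin{equation}
\cD=\frac{1-q}{2\pi}\,V,\qquad V=\aver{\delta_1^2}+2\sum_{j\ge2}\aver{\delta_1\delta_j},
\label{GK}
\end{equation}
with averages in the stationary chain.

The sum $M_n=\sum_{j\le n}\delta_j+g(Z_n)-g(Z_0)$ is a martingale. The conditional variance of its increments is a bounded function of $Z$ with stationary mean $V$. We have $V>0$, since $\delta$ is unbounded and $g$ is bounded. By mixing, the conditional variance minus $V$ has the form $f-\Pi f$ with bounded $f$. The number $n(t)$ of blocks begun before $x=t$ is a bounded stopping time with mean $(1-q)t/\pi+O(1)$. Optional stopping gives $\aver{M_{n(t)}}=0$ and $\aver{M_{n(t)}^2}=2\cD t+O(1)$. The difference $P(t)-M_{n(t)}$ is bounded in mean square, because the length of the unfinished block has geometric tails. Thus $\mathrm{Var}\,P(t)=2\cD t+O(\sqrt t)$. Together with Eq.~(\ref{moments}), this proves (A).

We turn to the chaotic regime, where the following estimate takes the place of the random-phase assumption. Let $\phi_1$ be uniform, $0<G\le2$ and $j=1,2$. Let $F(\phi_1,\dots,\phi_m)$ be periodic, and let $F$ and its first partial derivatives be bounded by 4. Then, for all $\alpha$ and with an absolute constant,
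\begin{equation}
\left|\aver{Fe^{ij(\phi_m+GI_m)}}\right|\le Cm\,(GK)^{-1/2}.
\label{dec}
\end{equation}
Corrections of this size are familiar from the standard map \cite{RW}. The idea of the proof, to remove the strips where the map does not expand, is the one used in Ref.~\cite{BDZ}.

We may assume $\kappa\equiv GK\ge100$, so that $K\ge50$. Let primes now denote derivatives in $\phi_1$. The ratios $\rho_l=\phi_{l+1}'/\phi_l'$ obey
\[
\rho_l=2+K\cos\phi_l-1/\rho_{l-1},\qquad \rho_0=1 .
\]
Let $\chi(y)$ equal 0 for $|y|\le1$, equal 1 for $|y|\ge2$, and be linear in between. Put $W_m=\prod_{l<m}\chi(\sqrt K\cos\phi_l)$. On the support of $W_m$, induction gives $|\rho_l|\ge\sqrt K/2$ for $l<m$ and $|\rho_l'|\le2K|\phi_l'|$ for $l\le m$. Summing geometric series, we find that $W_m'$, $F'$ and $\phi_m''/\phi_m'=\sum_{l<m}\rho_l'/\rho_l$ are all $O(|\phi_m'|)$. Hence $(W_m/\phi_m')'$ and $(FW_m/\phi_m')'$ are $O(1)$.

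Let $f\ge0$ be periodic with mean $\bar f$. A primitive of $f-\bar f$ is bounded by $2\pi\bar f$, so integration by parts gives
\begin{equation}
\aver{W_mf(\phi_m)}\le C\bar f .
\label{bdd}
\end{equation}
Put $\chi_*=\chi(\sqrt\kappa\cos\phi_m)$. Applying Eq.~(\ref{bdd}) at each step, we get $\aver{1-W_m\chi_*}\le Cm\kappa^{-1/2}$.

Next, $(\phi_m+GI_m)'=\phi_m'R$ with $R=1+G(\rho_m-1)$ and $|R-\kappa\cos\phi_m|\le5$. On the support of $W_m\chi_*$ we have $|R|\ge\kappa|\cos\phi_m|/2$ and $|R'|\le2\kappa|\phi_m'|$. Another integration by parts bounds the remaining part of the average in Eq.~(\ref{dec}) by
\[
\Big\langle\Big|\Big(\frac{FW_m\chi_*}{\phi_m'R}\Big)'\Big|\Big\rangle
\le\frac{C}{\sqrt\kappa}+C\Big\langle W_m\frac{\mathbf 1\{|\cos\phi_m|\ge\kappa^{-1/2}\}}{\kappa\cos^2\phi_m}\Big\rangle .
\]
By Eq.~(\ref{bdd}) this is $O(\kappa^{-1/2})$, which proves Eq.~(\ref{dec}).

Now let $K\ge10$ and $\nu\le1$. All constants in the proof of (B) are absolute. We have $\aver{m^j}\le C\nu^{-j}$ for $j\le3$, $\aver{J^2}\le C$ and $\aver{|\delta|}\le C(1+k/\nu)$. The density of $y_1$ is bounded, so $\aver{G^{-1/2}}\le C$. The joint density of $y_1$ and the event $J=1$ is $\nu q/(1-q)\ge e^{-\pi}/\pi$.

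The mixing criterion holds here with $n=2$ and $\varepsilon=\nu/C$. After one block, Eq.~(\ref{dens}) gives $|\sin\phi_1|\ge1/2$ with probability at least $1/3$. The next block has $m=J=1$ with probability at least $\nu/C$. In that case $\tilde\alpha=\alpha-2a\xi-(2K/\pi)\sin\phi_1\sin y_1$. The density of $\sin y_1$ is bounded below on $(0,1)$, and its coefficient exceeds $\pi$ in modulus. So the density of $\tilde\alpha$ modulo $\pi$ is bounded below.

Let the superscript $\sharp$ denote an average over the initial phase of a block with a density (\ref{dens}). Equation (\ref{dec}) with $G=1$ bounds every term of $S_m$ or $S_m^2$ that contains some $\phi_l$ with $l\ge2$, apart from the constant in $\sin^2\phi_l=(1-\cos2\phi_l)/2$. Uniformly in $A$, $\Theta$ and $\alpha$, we obtain
\begin{equation}
(S_m^2)^\sharp=\frac m2+O(m^3K^{-1/2}),\qquad b^\sharp=BA\sin\Theta+O(e_*),
\label{sharp}
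\end{equation}
where $e_*=k\nu^{-2}K^{-1/2}$ and $B$ is a constant with $|B|\le k/2$.

Let $\tilde A$ and $\tilde\Theta$ be the parameters of the density with which the next block starts. By Eq.~(\ref{block}), $\tilde\Theta$ equals $\pm(\phi_m+GI_m)$ plus terms independent of $\phi_1$. Equation (\ref{dec}) therefore gives
\[
\aver{\tilde A\sin\tilde\Theta}^\sharp=O(\nu^{-1}K^{-1/2}),\qquad
\aver{\delta\,\tilde A\sin\tilde\Theta}^\sharp=O\big((k\nu^{-2}+\nu^{-1})K^{-1/2}\big).
\]
With Eq.~(\ref{sharp}), the second bound yields $|\aver{\delta_1\delta_2}|\le C(1+k/\nu)e_*$. The first yields $(\Pi b)^\sharp=O(e_*)$, and hence $\sup|\Pi^2b|=O(e_*)$. Mixing then gives
\[
\sum_{j\ge2}|\aver{\delta_1\delta_j}|\le C(1+k/\nu)\,e_*/\nu .
\]
For $\aver{\delta_1^2}$ we use Eq.~(\ref{sharp}) together with $\aver m=1/(1-q)$, $\aver J=\pi\nu/(1-q)$ and $\aver{\sin^2y_1}=2/(\nu^2+4)$. Equation (\ref{GK}) becomes
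\[
\cD=\frac\nu6+\frac{d^2}{2(\nu^2+4)}+O\big(K^{-1/2}\nu^{-3}(k\nu+k^2)\big).
\]
Since $k\nu\le\nu+k^2$, this is (B).

For a nearly constant velocity, first set $a=0$ in Eqs.~(\ref{limit}). Then $\psi$ changes only at SE. The kick at $x_n$ is removed by the next emission, at $x_n+Y_n$, and leaves the momentum $\zeta_n=ks_n\sin\theta_n\sin Y_n$. Up to a remainder bounded in mean square, $P(t)$ is the sum of the $\zeta_n$ with $x_n<t$ and of the recoils. The recoils are uncorrelated with the $\zeta_n$ and have total variance $\nu t/3$. The means $\aver{\zeta_n}$ decay geometrically.

Given the SE points, with $N$ of them between $x_n$ and $x_{n+l}$, we have
\[
\aver{\sin\theta_n\sin\theta_{n+l}}=\tfrac12\epsilon_l(-1/2)^N .
\]
Here $\epsilon_l=1$ for even $l$ and $\epsilon_l=\cos2\alpha_0=\sin(4/h)$ for odd $l$. We have dropped the term with the sum of the two phases. It vanishes if any emission precedes $x_n$, because $\aver{e^{2i\beta}}=0$, and it contributes $O(1)$ in total.

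If $N=0$, then $Y_n=Y_{n+l}+\pi l$. If $N\ge1$, then $Y_{n+l}$ is independent of $Y_n$ and $N$. Also, $(-1/2)^N$ has mean $e^{-3\nu y/2}$ on an interval of length $y$. Therefore, for $l\ge0$,
\[
\begin{aligned}
\aver{\zeta_n\zeta_{n+l}}&=\frac{k^2\epsilon_l}{2}\left[\frac{2q^l}{\nu^2+4}
-\frac{(-1)^l\nu}{2(1+\nu^2)}\int_0^{\pi l}\nu e^{-\nu y}e^{-3\nu(\pi l-y)/2}\sin y\,dy\right]\\
&=\frac{k^2\epsilon_l}{\nu^2+4}\left[q^l+\frac{\nu^2}{1+\nu^2}\left(q^l-(-1)^lq^{3l/2}\right)\right].
\end{aligned}
\]
We sum over lags of both signs with the identity $\sum_l\epsilon_lq^{|l|}=[\cosh\pi\nu+\sin(4/h)]/\sinh\pi\nu$ and its analogue for $-q^{3/2}$. The result is
\[
\frac{\mathrm{Var}\,P(t)}{2t}=\frac\nu6+\frac{d^2\cF}{2(\nu^2+4)}+O(t^{-1/2}).
\]

For $a>0$, use the same SE points, recoils and angles. In both processes $|P|\le k(t+1)+N(t)$ on $[0,t]$, where $N(t)$ counts the emissions. The phases differ by at most $2at\sup|P|$. There are at most $t+1$ kicks, and each changes by at most $k$ times that amount. The momenta thus differ by $O(at^3)$ in root mean square. With Eq.~(\ref{moments}), this proves (C).

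It remains to treat ordered motion with the back action retained. Two steps of the map (\ref{map}) form an exact area-preserving analytic map of the cylinder. It differs from $(\phi,I)\to(\phi+2I,I)$ by $O(K)$, uniformly in $\alpha$. Moser's twist theorem \cite{SM} states that every sufficiently small perturbation of this kind has an invariant curve encircling a given annulus. So for $K$ below an absolute constant $K_0\le1$ there are such curves in $1<I<2$ and in $-2<I<-1$. An orbit that starts at $I=0$ stays between them, and $|I_m|\le3$ for all $m$.

The dipole term of $\delta$ in Eq.~(\ref{block}) is then at most $a^{-1}\sin y_1$ in modulus, however long the block is. Thus $\aver{\delta^2|Z}\le C(1+a^{-2})$ for $\nu\le1$. Consider the event that $J=1$ and $y_1\le\min(1,a/2)$. Its probability has a positive lower bound that depends only on $a$, and on it the dipole term is at most $1/2$. The conditional density of $\delta$ therefore has such a lower bound on $[-1/2,1/2]$. After $n>\pi/2a$ blocks the mixing criterion holds with $\varepsilon$ depending only on $a$. Hence $V\le C(a)$. Since $1-q\le\pi\nu$, Eq.~(\ref{GK}) gives (D).

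Let us compare these laws with Eq.~(\ref{old}). For $\gamma\ll h$, the leading term of Eq.~(\ref{B}) reduces to $\gamma/12+\Delta^2/8h^2$. The chaotic estimate of Ref.~\cite{AP08} is thus confirmed when $K\gg\nu^{-6}$, and Eq.~(\ref{B}) extends it to $\gamma\sim h$. For the parameters quoted above, $K\approx1$ at $p_0=700$ and $K\approx0.03$ at $p_0=1900$. These are the momenta of the chaotic and the regular example in Fig.~1 of Ref.~\cite{AP08b}.

For $\gamma\ll h$, the dipole term of Eq.~(\ref{C}), averaged over $\sin(4/h)$, becomes $\Delta^2/(4\pi\gamma h)$. This is twice the regular term of Eq.~(\ref{old}). The number of nodes between emissions is geometrically distributed, so its mean square is about twice its squared mean. For $1/2\le\nu\le1$, on the other hand, the averaged $\cF$ lies between 1 and 1.2. The curve $D_p(p)$ thus leaves the chaotic law and bends toward $p^{-1}$ even when there is no chaos at all. A change of slope alone does not prove a transition from chaos to order.

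Statement (D) gives a sharper signature. Fix $a$ and $d$ with $K\le K_0$, and let $\nu$ decrease. For $\nu\le1/2\pi$, Eq.~(\ref{old}) predicts $D_p/h\ge d^2/8$ for every $\Lambda\in[0,1]$, whereas $\cD\to0$. No average of the two known estimates can describe this regime. The invariant curves bound the dipole moment, so each emission transfers a bounded momentum. The heating rate of an atomic cloud, which is proportional to $D_p$, then vanishes with $\gamma$. Under strong chaos its dipole part is independent of $\gamma$ to leading order.

These results are asymptotic. We have not optimized the constants, and the exponent $c$ is small. On the times considered, the friction force of Ref.~\cite{AP08b}, of order $h^{1/2}$ in our units, has no effect. For intermediate $K$ we have the series (\ref{GK}) but no closed form. Equation (\ref{C}) is proved only in its stated time window, and we do not claim that it gives the limit of $\cD$ as $a\to0$. Finally, Eqs.~(\ref{model}) use the mean dipole force. They omit quantum fluctuations of that force which persist at $\Delta=0$ \cite{GA,AM}, and these must be included before a comparison with experiment.

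In conclusion, ballistic motion in the model (\ref{model}) reduces to a standard map that is restarted by spontaneous emission, with partial memory of the Rabi phase. This reduction gives the diffusion coefficient for every value of the chaos parameter (\ref{K}). Strong chaos leads to the law (\ref{B}), and a nearly constant velocity to the interference law (\ref{C}). Hamiltonian order with back action suppresses the diffusion to the order of the decay rate.

\end{document}
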